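\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Power-law quantum annealing and logarithmic cooling\\
of the random Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermal and quantum annealing of the random Ising chain are compared when
the schedule is free and only its duration $\tau$ is fixed. For Glauber
dynamics we prove that the smallest attainable density of kinks and
residual energy are of order $1/\ln\tau$ and $1/(\ln\tau)^2$, even if
reheating and sample-dependent local temperatures are allowed. For quantum
dynamics we construct a non-monotone schedule under which both quantities
decay as a power of $\tau$. It is bounded, spatially uniform, and
independent of the sample and of the length of the chain. No schedule does
better than a power law. The logarithmic law of the quantum ramp can thus
be overcome by global control, whereas that of cooling cannot.
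\end{abstract}

\section{Introduction}

A system driven into an ordered phase within a finite time $\tau$ orders
only locally, and defects remain where the ordered regions meet. These
defects are the errors of simulated annealing, where the control parameter
is the temperature, and of quantum annealing, where it is a transverse
field. The random Ising chain is a standard model for comparing the two
methods. Its errors are measured by the density of kinks $\rho$ and the
residual energy per spin $\varepsilon$.

For a linear ramp of the transverse field, Dziarmaga \cite{D06} and Caneva
\textit{et al}.\ \cite{CFS07} found
\begin{equation}
 \rho^{\rm Q}\sim 1/(\ln\tau)^2 .
 \label{eq:ramp}
\end{equation}
The residual energy was fitted numerically by $1/(\ln\tau)^{3.4}$
\cite{CFS07}. Recent renormalization-group studies give corrections to
eq.~(\ref{eq:ramp}) and extend it to higher dimensions \cite{J25,KSJ26}.
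Suzuki \cite{S08} applied the Kibble--Zurek argument to two cooling
schedules and obtained
\begin{equation}
 \rho^{\rm C}\sim 1/\ln\tau ,\qquad
 \varepsilon^{\rm C}\sim 1/(\ln\tau)^2 .
 \label{eq:suzuki}
\end{equation}
He concluded that quantum annealing is the better method, and the numerical
work of Zanca and Santoro \cite{ZS16} supports this. In these comparisons,
however, the form of the schedule is prescribed and both methods are
logarithmically slow.

Power laws have been found, by scaling arguments and numerics, when the
transverse field is controlled site by site. One may sweep critical fronts
through the chain \cite{RMC16,MSR18}, or match the local fields to the
couplings of the sample \cite{JR23}. For global control, Arezzo
\textit{et al}.\ \cite{A25} found that a number of gates quadratic in the
length suffices to reach the ground state, with angles optimized for the
given instance. To our knowledge, no power law has been established for a
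global schedule in the infinite random chain.

We consider a ring of $N$ spins, with $N\ge32$ even, and write
\begin{equation}
 H_J=-\sum_iJ_i\sigma^z_i\sigma^z_{i+1},\qquad H_h=-\sum_ih_i\sigma^x_i .
\end{equation}
The $J_i$ are independent and uniform on $[0,1]$. The $h_i$ are either all
equal to $1$, as in ref.~\cite{D06}, or further independent uniform
variables on $[0,1]$, as in ref.~\cite{CFS07}. With
$C_i=\langle\sigma^z_i\sigma^z_{i+1}\rangle$ at the final time, we define
\begin{equation}
 \rho=\Big[\frac1{2N}\sum_i(1-C_i)\Big]_{\rm av},\qquad
 \varepsilon=\Big[\frac1N\sum_iJ_i(1-C_i)\Big]_{\rm av},
\end{equation}
where $[\cdots]_{\rm av}$ is the average over samples. We prove three
results. The letter $K$ denotes constants independent of $\tau$ and $N$.

The main result concerns the evolution under
\begin{equation}
 H(t)=A(t)H_J+B(t)H_h,\qquad 0\le A,B\le1,
 \label{eq:H}
\end{equation}
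from the state $|+\rangle$ in which every $\sigma^x_i=1$. \emph{For each
$\tau\ge1$ there is a schedule of duration $\tau$, depending on nothing but
$\tau$, such that for every $N$}
\begin{equation}
 \rho^{\rm Q}\le K\tau^{-1/200},\qquad
 \varepsilon^{\rm Q}\le K\tau^{-1/200}.
 \label{eq:main}
\end{equation}
The same schedule works if the uniform distributions are replaced by any
distributions on $[0,1]$ with bounded densities. It is not monotone, and we
have not optimized the exponent.

The second result is that a power law is the best possible type of decay.
\emph{For $\tau\ge1$ and $N\to\infty$, every quantum schedule obeys}
\begin{equation}
 \rho^{\rm Q}\ge\frac1{8\tau},\qquad
 \varepsilon^{\rm Q}\ge\frac1{24\tau^2}.
 \label{eq:qfloor}
\end{equation}

The third result concerns Glauber dynamics started at infinite temperature.
The inverse temperature may be any non-negative function of the time, the
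site and the couplings. \emph{For $N\to\infty$ and then large $\tau$, the
optimal values over all such schedules satisfy}
\begin{equation}
 \frac{\frac16\ln2-o(1)}{\ln\tau}\le\rho^{\rm C}_{\rm opt}
 \le\frac K{\ln\tau},\qquad
 \frac{\frac{\pi^2}{144}-o(1)}{(\ln\tau)^2}\le
 \varepsilon^{\rm C}_{\rm opt}\le\frac K{(\ln\tau)^2}.
 \label{eq:cfloor}
\end{equation}
No thermal schedule therefore improves the orders in eq.~(\ref{eq:suzuki}).
The time needed to reach a density $\rho$ is exponential in $1/\rho$ for
the best thermal schedule and polynomial in $1/\rho$ for the best quantum
schedule.

Section~\ref{sec:weak} derives eqs.~(\ref{eq:qfloor}) and
(\ref{eq:cfloor}) from the behavior of weak bonds. Section~\ref{sec:pure}
describes a sequence of gates that orders the pure chain, and bounds the
effect of errors in these gates. Section~\ref{sec:random} shows how to make
the random chain execute the gates of the pure chain, which proves
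eq.~(\ref{eq:main}). Section~\ref{sec:concl} discusses consequences.

\section{Weak-bond argument}\label{sec:weak}

We begin with Glauber dynamics \cite{G63}, in its usual representation as a
noisy voter model. Each spin is updated at rate one. A spin between bonds
of strengths $x$ and $y$ copies its neighbor across the first bond with
probability
\begin{equation}
 c(x,y)=\tfrac12[\tanh\beta(y+x)-\tanh\beta(y-x)],
\end{equation}
and its other neighbor with probability $c(y,x)$. With the remaining
probability $c_0=1-\tanh\beta(x+y)$ it is set by tossing a fair coin. The
mean of the new spin is $\tanh\beta(x\sigma+y\sigma')$, where
$\sigma,\sigma'$ are the neighbors, as required. From
$1-\tanh u=2/(1+e^{2u})$ we obtain
\begin{equation}
 c(x,y)\le\tfrac12(e^{4\beta x}-1)\,c_0,\qquad
 c(x,y)\le e^{-2\beta(y-x)} .
 \label{eq:rates}
\end{equation}

Suppose that two bonds $i$ and $j$ have couplings at most $J$, and that all
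bonds adjacent to them have couplings at least $J'>J$. These two bonds
divide the ring into two arcs. Follow the final values of spins $i$ and
$i+1$ backward in time through the copying events. Stop as soon as one of
the two lines crosses bond $i$ or $j$, or ends in a coin toss. Until then
the lines lie in different arcs. If the stop is a toss, or if time zero is
reached without a stop, the product of the two spins has conditional mean
zero. Hence $C_i$ is at most the probability of stopping at a crossing.

Fix $\beta_0>0$, and split this probability into $P_{\rm hot}$ and
$P_{\rm cold}$ according to whether the update has $\beta\le\beta_0$ or
$\beta>\beta_0$. The first inequality in eq.~(\ref{eq:rates}) compares the
rate of hot crossings with the rate of tosses at the same site and time.
It gives
\[
 P_{\rm hot}\le\tfrac12(e^{4\beta_0J}-1)P_{\rm toss}
 \le\tfrac12(e^{4\beta_0J}-1)(1-P_{\rm hot}).
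\]
The second inequality bounds the rate of cold crossings for each line.
Together they yield, for every schedule,
\begin{equation}
 C_i\le\tanh(2\beta_0J)+2\tau e^{-2\beta_0(J'-J)} .
 \label{eq:weak}
\end{equation}

Take $J=J_i=x/\ln\tau$ and $J'=\min(J_{i-1},J_{i+1})$. A suitable second
bond $j$ exists with probability tending to one as $N\to\infty$. For
$\beta_0=(1+\eta)\ln\tau/(2J')$ with $\eta>0$, the last term of
eq.~(\ref{eq:weak}) vanishes as $\tau\to\infty$ at fixed $x$ and $J'$.
Fatou's lemma, followed by $\eta\to0$, gives
\begin{align}
 \liminf_{\tau\to\infty}\rho^{\rm C}_{\rm opt}\ln\tau
 &\ge\Big[\int_0^\infty\frac{1-\tanh(x/J')}2\,dx\Big]_{\rm av}
 =\frac{\ln2}2[J']_{\rm av},\\
 \liminf_{\tau\to\infty}\varepsilon^{\rm C}_{\rm opt}(\ln\tau)^2
 &\ge\Big[\int_0^\infty x\,(1-\tanh(x/J'))\,dx\Big]_{\rm av}
 =\frac{\pi^2}{24}[J'^2]_{\rm av}.
\end{align}
Since $[J']_{\rm av}=1/3$ and $[J'^2]_{\rm av}=1/6$, these are the lower
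bounds in eq.~(\ref{eq:cfloor}).

For the upper bounds, hold $\beta=\frac15\ln\tau$ fixed. Every backward
line ends in a toss at rate at least $1-\tanh2\beta\ge\tau^{-4/5}$. Thus
$C_i$ is within $4\exp(-\tau^{1/5})$ of its equilibrium value, which is at
least $\tanh\beta J_i$. Up to this negligible error,
$\rho\le(\ln2)/(2\beta)$ and $\varepsilon\le\pi^2/(24\beta^2)$. This
completes eq.~(\ref{eq:cfloor}).

In the quantum problem, deleting bonds $i$ and $j$ changes the final state
by at most $\tau(J_i+J_j)$ in norm. After the deletion, the product of the
$\sigma^x$ over one arc is conserved and equal to $1$. It anticommutes with
$\sigma^z_i\sigma^z_{i+1}$, whose expectation therefore vanishes. In the
original ring we thus have $C_i\le2\tau(J_i+J_j)$. Choose for $j$ the
weakest of the other bonds, so that $J_j\to0$ as $N\to\infty$. Integration
over $0\le J_i\le1/(2\tau)$ gives eq.~(\ref{eq:qfloor}).

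\section{Pure Ising chain}\label{sec:pure}

The pure chain has the two gates
\begin{equation}
 Z(\vartheta)=\exp\Big(\frac{i\vartheta}2\sum_j\sigma^z_j\sigma^z_{j+1}\Big),
 \qquad
 X(\vartheta)=\exp\Big(\frac{i\vartheta}2\sum_j\sigma^x_j\Big),
\end{equation}
where we may take $|\vartheta|\le\pi$. Under these gates the state
$|+\rangle$ evolves as $N/2$ independent two-level systems with momenta
$k=\pi/N,3\pi/N,\dots,(N-1)\pi/N$ \cite{D05}. In each of them the initial
state and the kink-free state have overlap $\sin(k/2)$. The gate
$X(\vartheta)$ gives the initial state the relative phase $2\vartheta$,
and $Z(\vartheta)$ does the same for the kink-free state. The density of
kinks is the average over $k$ of the probability of missing the kink-free
state.

We can therefore use the fixed-point search of Yoder, Low and Chuang
\cite{YLC14}. For odd $L$ and $0<\delta<1$, they give $L-1$ alternating
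phase shifts of these two kinds, with angles depending only on $L$ and
$\delta$, which miss the target with probability at most $\delta^2$
whenever the overlap is at least $L^{-1}\ln(2/\delta)$. The fraction of
momenta with $\sin(k/2)<x$ is at most $2x$. With $\delta=1/L$ we obtain
\begin{equation}
 \rho_{\rm pure}\le\frac1{L^2}+\frac{2\ln(2L)}L .
 \label{eq:pure}
\end{equation}
The optimal sequence for the pure ring is studied in
refs.~\cite{MFS19,M26}, but eq.~(\ref{eq:pure}) suffices here.

To treat imperfect gates we introduce the Majorana operators
$a_j=(\prod_{l<j}\sigma^x_l)\sigma^z_j$ and
$b_j=(\prod_{l<j}\sigma^x_l)\sigma^y_j$. The dynamics stays in the sector
$\prod_j\sigma^x_j=1$. There $\sigma^x_j=ia_jb_j$ and
$\sigma^z_j\sigma^z_{j+1}=ib_ja_{j+1}$, with $a_{N+1}=-a_1$, and we use
these quadratic expressions from now on. Regard the $a_j,b_j$ as an
orthonormal basis of a $2N$-dimensional complex space. An evolution $U$
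acts on this space by the unitary matrix $R:u\mapsto UuU^\dagger$, which is
real in this basis. A second orthonormal basis is
\begin{equation}
 e_{j,\pm}=(b_j\pm ia_{j+1})/\sqrt2 ,
\end{equation}
and the projector on a kink at bond $j$ is $\frac12e_{j,+}e_{j,-}$.

The final number of kinks is
$\frac12\sum_j\|(R^{-1}e_{j,-})|+\rangle\|^2$. Since
$u^\dagger u+uu^\dagger=2\|u\|^2$, the linear map $u\mapsto u|+\rangle$ has
norm at most $\sqrt2$. For two evolutions the triangle inequality then
gives
\begin{equation}
 |\sqrt\rho-\sqrt{\rho'}|\le\|R-R'\|_2,\qquad
 \|R\|_2^2\equiv\big[N^{-1}\,{\rm tr}\,R^\dagger R\big]_{\rm av}.
 \label{eq:lip}
\end{equation}
This norm is unitarily invariant, so the error of a product of gates is at
most the sum of the individual errors. In particular, a gate may fail
completely on a small fraction of the bonds.

\section{Random Ising chain}\label{sec:random}

Let $M$ be a large power of two. We shall construct, for each $\vartheta$,
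a sample-independent schedule of duration $O(M^{64}\ln M)$ whose matrix
$G(\vartheta)$ satisfies
\begin{equation}
 \|G(\vartheta)-Z(\vartheta)\|_2=O(M^{-1/2}).
 \label{eq:gate}
\end{equation}
Here $Z(\vartheta)$ stands for the matrix of the pure gate, which
multiplies $e_{j,\pm}$ by $e^{\mp i\vartheta}$.

The idea is that disorder gives nearby spins different resonance
frequencies. A weak global pulse can then address them separately, as in
Lloyd's proposal for a globally driven chain \cite{L93}. We combine such
pulses into selective spin flips, and the flips into an echo sequence that
gives all bonds nearly the same effective strength.

In this section $t$ is twice the physical time, which only overestimates
durations. The matrix of the evolution obeys $i\dot R=(AD+BY)R$, where
$De_{j,\pm}=\pm J_je_{j,\pm}$. The Hermitian matrix $Y$ connects only
adjacent bonds, and each of its elements between $e_{j-1,s}$ and
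$e_{j,s'}$ has modulus $h_j/2$.

\subsection{Transitions and regular bonds}

Spin $j$ lies between bonds $j-1$ and $j$ and has two \emph{transitions}.
The sum transition exchanges $e_{j-1,\pm}$ with $e_{j,\mp}$ and has
frequency $J_{j-1}+J_j$. The difference transition exchanges $e_{j-1,\pm}$
with $e_{j,\pm}$ and has frequency $|J_{j-1}-J_j|$. We regard both as
signed permutations of the bonds. They are commuting involutions. Their
product reverses the sign $\pm$ on both bonds, and we call it the
\emph{flip} of spin $j$.

Divide the frequencies into the windows $[m/M,(m+1)/M)$, $0\le m<2M$. The
\emph{neighborhood} of bond $i$ consists of the bonds $j$ with
$|j-i|\le12$ and the spins between them. We call bond $i$ \emph{regular} if
the following hold in its neighborhood:
\begin{itemize}
\item[(a)] $|\sum_jn_jJ_j|>10/M$ for all integers $|n_j|\le4$ that are not
all zero;
\item[(b)] every transition frequency is at least $M^{-2}$ away from the
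edges of the windows;
\item[(c)] every $h_j$ is at least $1/M$.
\end{itemize}
These are finitely many conditions, and the densities are bounded. A bond
is therefore irregular with probability $O(1/M)$.

Until eq.~(\ref{eq:local}) we fix a regular bond $i$, and all implied
constants are absolute. By (a), the transition frequencies in its
neighborhood exceed $10/M$ and differ from one another by more than $10/M$.
Let $f_m$ be the transition of the neighborhood whose frequency lies in
window $m$, or the identity if there is none.

\subsection{A chirped pulse}

The pulse for window $m$ has $A=1$ and
\begin{equation}
 B(t)=\Omega[1+\cos\phi(t)],\qquad
 \dot\phi=\omega(t)=\frac mM+vt,\qquad 0\le t\le t_p=\frac1{Mv},
\end{equation}
with $\phi(0)=0$ and
\begin{equation}
 \Omega=M^{-24},\qquad v=M^{-58},\qquad t_p=M^{57}.
\end{equation}
Let $F_m$ be its matrix. We show that for $\alpha=(j,\pm)$ with
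$|j-i|\le4$,
\begin{equation}
 F_me_\alpha=e^{i\gamma}e_{f_m(\alpha)}+O(M^{-8}).
 \label{eq:pulse}
\end{equation}
The phase $\gamma$ depends on $m$, $\alpha$ and the sample. Because $F_m$
is real, the phases for $(j,+)$ and $(j,-)$ can be taken opposite.
Population transfer by a single chirped control has been proved for
few-level ensembles \cite{RABS,LBS25}. We need an estimate that is uniform
in $N$ and also covers pulses that sweep through two-photon resonances.

Write $De_\alpha=\lambda_\alpha e_\alpha$. In the interaction picture the
generator is $V=Be^{iDt}Ye^{-iDt}$. Its matrix elements are sums of terms
\begin{equation}
 c\,\exp\{i[(\lambda_{\alpha'}-\lambda_\alpha)t+p\phi(t)]\},
 \label{eq:term}
\end{equation}
with $p=0,\pm1$ and constant $|c|\le\Omega$. We call
$\lambda_{\alpha'}-\lambda_\alpha+p\omega(t)$ the detuning of the term.
The approximate solution constructed below is supported within distance
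four of bond $j$. The terms of $V$ outside the neighborhood annihilate it,
so we omit them.

At most one transition has a frequency $\nu$ within $1/M$ of the window.
Let $V_0$ consist of the terms of this transition with detuning
$\pm(\nu-\omega)$, and put $V_0=0$ if there is no such transition. All
terms of $V_1=V-V_0$ have detuning at least $1/M$ in modulus. Define $S$ by
dividing each term of $V_1$ by $i$ times its detuning, and put
$W=-i(VS-SV_0)$. Then
\begin{equation}
 S=O(\Omega M),\qquad \dot S-V_1=O(\Omega vM^2),\qquad W=O(\Omega^2M).
 \label{eq:SW}
\end{equation}

The terms of $W$ again have the form (\ref{eq:term}), now with $|p|\le2$.
Their amplitudes are constants divided by a detuning of $V_1$, so they have
size and total variation $O(\Omega^2M)$. They connect a bond to itself or
to a bond at distance two. Let $W_0$ collect the terms with
$\alpha'=\alpha$ and $p=0$. Each of these equals $-|c|^2$ divided by a
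detuning, so $W_0$ is real and diagonal. For $Q(t)=\int_0^t(W-W_0)\,dt'$ we
have
\begin{equation}
 Q=\begin{cases}
 O(\Omega^2M^2)&\text{if }V_0\ne0,\\
 O(\Omega^2Mv^{-1/2})&\text{if }V_0=0.
 \end{cases}
 \label{eq:Q}
\end{equation}
In the first case, consider $\lambda_{\alpha'}-\lambda_\alpha+p\nu$ as an
integer combination of the couplings. For $p=0$ it is non-zero because
$\alpha'\ne\alpha$. For $p\ne0$ it is non-zero because $\nu$ involves two
adjacent bonds and $\lambda_{\alpha'}-\lambda_\alpha$ does not. By (a) and
$|\omega-\nu|\le2/M$, every detuning in $W-W_0$ exceeds $6/M$ in modulus,
and integration by parts gives the bound. In the second case the terms with
$p=0$ are treated in the same way. For $p\ne0$ the phase has second
derivative $pv$, so the Fresnel integral over any interval is
$O(v^{-1/2})$.

Let $z$ solve $i\dot z=(V_0+W_0)z$ with $z(0)=e_\alpha$, and put
$y=(1-iQ)z$ and $\psi=(1-iS)y$. Differentiation gives the identities
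\begin{align}
 i\dot\psi-V\psi
 &=(1-iS)\,[\,i\dot y-(V_0+W)y\,]+(\dot S-V_1-iSW)\,y,
 \label{eq:res1}\\
 i\dot y-(V_0+W)y&=i\,[\,(V_0+W)Q-Q(V_0+W_0)\,]\,z .
 \label{eq:res2}
\end{align}
We integrate the norms over the pulse, using eqs.~(\ref{eq:SW}) and
(\ref{eq:Q}). The last term of eq.~(\ref{eq:res1}) contributes
$O(\Omega M+\Omega^3M^2t_p)=O(M^{-13})$. Equation~(\ref{eq:res2})
contributes $O(\Omega^3M^2t_p)=O(M^{-13})$ if $V_0\ne0$, and
$O(\Omega^4M^2v^{-1/2}t_p)=O(M^{-8})$ if $V_0=0$. Also
$\psi-z=O(M^{-18})$ at all times. By unitarity, the exact solution is
within $O(M^{-8})$ of $z$.

If $V_0e_\alpha=0$, then $f_m(\alpha)=\alpha$ and $z$ only acquires a
phase, which proves eq.~(\ref{eq:pulse}). Otherwise $V_0$ couples
$e_\alpha$ to exactly one other basis vector. After removing phases, $z$
evolves under the two-level Hamiltonian
\begin{equation}
 \frac12\begin{pmatrix}\Delta&\mu\\ \mu&-\Delta\end{pmatrix},\qquad
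 \Delta=\omega-\nu+O(\Omega^2M),\qquad
 \frac\Omega{2M}\le\mu\le\Omega ,
\end{equation}
where $\mu$ is constant and we used (c). The form of $W_0$ gives
$\dot\Delta=v[1+O(\Omega^2M^2)]$ and $\ddot\Delta=O(\Omega^2M^3v^2)$.

The instantaneous eigenvectors are separated by the gap
$E=(\Delta^2+\mu^2)^{1/2}$ and coupled with strength $Er/2$, where
$r=\mu\dot\Delta/E^3$. One integration by parts bounds the non-adiabatic
amplitude by a constant times
\[
 \sup|r|+\int(|\dot r|+Er^2)\,dt=O(v/\mu^2)=O(M^{-8}).
\]
By (b), $|\Delta|\ge M^{-2}/2$ at both ends of the pulse. There the
eigenvectors are within $O(\Omega M^2)$ of the basis vectors. The basis
vectors are exchanged precisely when $\Delta$ changes sign, that is, when
$\nu$ lies in window $m$. This proves eq.~(\ref{eq:pulse}).

\subsection{Selective spin flips}

The \emph{type} of a spin is the pair $(m,m')$ of windows containing its
sum and difference frequencies. Its \emph{partner} is its neighbor across
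the stronger of its two bonds. Its \emph{signature} is $(m,m',n,n')$, where
$(n,n')$ is the type of the partner. If $J$ is the coupling between the
spin and its partner, the four frequencies satisfy
\begin{equation}
 \nu_m+\nu_{m'}=2J=\nu_n\pm\nu_{n'}
 \label{eq:relation}
\end{equation}
for one of the two signs. Accordingly, we call four distinct window indices
\emph{admissible} if $m>m'$, $n>n'$, and $|m+m'-(n\pm n')|\le3$ for one of
the signs. There are $O(M^3)$ admissible quadruples. They include the
signatures of both spins of the regular bond $i$.

With $[f,g]=fgf^{-1}g^{-1}$, associate with an admissible quadruple the
word
\begin{equation}
 w=\big[\,[\,[f_n,f_m],[f_{n'},f_m]\,],\,f_{m'}\big].
 \label{eq:word}
\end{equation}
Nested commutators act as a logical AND, as in Barrington's construction
\cite{B89}. Since the letters are involutions, $w$ is a product of $34$
letters without inverses, and it specifies a sequence of $34$ pulses. We
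claim that \emph{$w$ reverses the sign on bond $i$ if one of its two spins
has signature $(m,m',n,n')$, and fixes $e_{i,\pm}$ otherwise.}

If one of the four windows contains no transition of the neighborhood, then
$w=1$. Suppose that all four contain one. Admissibility gives
$|\nu_m+\nu_{m'}-(\nu_n\pm\nu_{n'})|\le6/M$. By (a), this expression
vanishes identically as a combination of the couplings. Modulo two, both
frequencies of spin $j$ equal $J_{j-1}+J_j$, and these combinations are
linearly independent along the neighborhood. Each spin thus supplies an
even number of the four transitions. They are therefore the transitions of
exactly two spins.

If $f_m$ belongs to the same spin as $f_n$ or $f_{n'}$, it commutes with
that letter, and again $w=1$. In the remaining case one spin has type
$(m,m')$ and the other has type $(n,n')$. Then $\nu_m+\nu_{m'}$ is twice
the stronger coupling of the first spin, and $\nu_n\pm\nu_{n'}$ is twice a
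coupling of the second. The second spin is thus the partner of the first.
So this case occurs exactly when the quadruple is the signature of a spin
that lies in the neighborhood together with its partner.

It remains to evaluate $w$ in this case. Number the bonds of the first spin
$1,2$ and those of its partner $2,3$. Let $s_k$ reverse the sign on bond
$k$. After conjugation by $s_1$, which does not affect a sign reversal, we
have
\[
 f_m=(12),\qquad f_{n'}=(23),\qquad f_n=s_3(23)s_3 .
\]
Then $\kappa=[f_{n'},f_m]$ is the cycle $1\to2\to3\to1$, and
$[f_n,f_m]=s_3\kappa s_3=s_1s_3\kappa$. Their commutator is
$s_1s_3\,\kappa s_1s_3\kappa^{-1}=s_2s_3$. Finally $f_{m'}$ exchanges bonds
$1$ and $2$, so $w=s_2s_3\,s_1s_3=s_1s_2$. This is the flip of the first
spin, and the claim follows.

A word involves at most four transitions. A basis vector starting on bond
$i$ therefore stays within distance four of it, and eq.~(\ref{eq:pulse})
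applies at every step.

\subsection{Echo sequence}

The flips come with uncontrolled phases. We cancel these by the Eulerian
decoupling of Viola and Knill \cite{VK03}. We choose the waiting times by a
Hadamard transform, in the manner of selective recoupling in nuclear
magnetic resonance \cite{LCYY00}.

Identify the $4M^2$ pairs of windows with the elements of the finite field
of that order, which has characteristic two. Give a spin of type $\theta$
the label $(\theta,\theta^3)$, as in the double-error-correcting BCH code.
A label is a string of $d$ bits, with $2^d=16M^4$. The label $\chi_i$ of a
bond is the sum of the labels of its two spins.

For a regular bond the two types $\theta,\theta'$ are different, so
$\chi_i\ne0$. The identity
$\theta^3+\theta'^3=(\theta+\theta')^3+\theta\theta'(\theta+\theta')$ shows
that $\chi_i$ determines their sum and product, and hence the pair
$\{\theta,\theta'\}$.

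The label also determines the coupling to within $1/M$. Indeed, a type
fixes the stronger and the weaker coupling of a spin to within $1/M$.
Suppose that two regular bonds, in any two samples, have the same label.
The coupling of the first bond is then within $1/M$ of a coupling at each
spin of the second. These two couplings differ by at most $2/M$, so by (a)
both are the coupling of the second bond itself.

For each $\chi$ that can label a regular bond, fix once and for all the
coupling $\hat J(\chi)$ of one such bond. Put $\hat J(\chi)=1$ for the
other labels. This table depends only on $M$, and
\begin{equation}
 \hat J\ge10/M,\qquad |J_i-\hat J(\chi_i)|\le1/M .
 \label{eq:table}
\end{equation}

For $l=1,\dots,d$, let $P_l$ be the concatenation of the words
(\ref{eq:word}) over all admissible quadruples for which the label of
$(m,m')$ has $l$th bit equal to one. Leave aside for the moment the errors
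in eq.~(\ref{eq:pulse}). Then $P_l$ multiplies $e_{i,\pm}$ by a phase
$e^{\pm i\gamma_l}$, and it exchanges the two vectors exactly when the
$l$th bit of $\chi_i$ is one.

Consider the directed graph on the strings $g\in\{0,1\}^d$, with an edge
from each $g$ to every string that differs from it in one bit. It is
connected and has equal in- and out-degrees. Hence a closed walk from $g=0$
traverses every directed edge exactly once. The schedule follows this walk.
It applies $P_l$ whenever bit $l$ changes. At the first visit to each $g$
it waits, with $A=1$ and $B=0$, for the time
\begin{equation}
 t_g=\pi M+2^{-d}\sum_{\chi\ne0}(-1)^{\chi\cdot g}
 \frac\vartheta{\hat J(\chi)} .
\end{equation}
By eq.~(\ref{eq:table}), $0\le t_g\le2\pi M$. This defines $G(\vartheta)$.

Start from $e_{i,+}$. At vertex $g$ the vector lies on bond $i$ and has the
sign $(-1)^{\chi_i\cdot g}$. At the end it returns to $e_{i,+}$, with the
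total phase
\begin{equation}
 \sum_g(-1)^{\chi_i\cdot g}\Big(\sum_l\gamma_l-J_it_g\Big)
 =-\vartheta\,\frac{J_i}{\hat J(\chi_i)} .
\end{equation}
The unknown phases and the constant $\pi M$ drop out because $\chi_i\ne0$.

The schedule contains $O(d\,2^dM^3)=O(M^7\ln M)$ pulses. Its duration is
$O(M^{64}\ln M)$, and the errors of eq.~(\ref{eq:pulse}) add up to
$O(M^{-1}\ln M)$. With eq.~(\ref{eq:table}) we obtain, for every regular
bond,
\begin{equation}
 \|(G(\vartheta)-Z(\vartheta))e_{i,\pm}\|
 =O\Big(\frac{\ln M}M+\frac1{MJ_i}\Big).
 \label{eq:local}
\end{equation}
We now square this and average over samples. A regular bond has
$J_i>10/M$, and $\int_{10/M}^1(MJ)^{-2}dJ=O(1/M)$. On an irregular bond the
left side is at most $2$, and such bonds have probability $O(1/M)$. This
proves eq.~(\ref{eq:gate}).

\subsection{The complete schedule}

We also need the gate $X(\vartheta)$. If all $h_j=1$, it is obtained
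exactly, in a bounded time, by setting $A=0$ and $B=1$. If the $h_j$ are
random, shift the sequence $a_1,b_1,a_2,b_2,\dots$ by one place. This
exchanges $(J,A,Z)$ with $(h,B,X)$. The position of the boundary sign is
immaterial, since we used only the moduli of the elements of $Y$. The
construction above, with the two controls exchanged, therefore gives
$X(\vartheta)$ with the same accuracy and duration.

Replace each gate of sec.~\ref{sec:pure} by its approximation.
Equations~(\ref{eq:pure}), (\ref{eq:lip}) and (\ref{eq:gate}) give
\begin{equation}
 \rho^{\rm Q}\le K\Big(\frac{\ln L}L+\frac{L^2}M\Big).
\end{equation}
Let $L$ be an odd integer nearest to $M^{1/3}$. Then
$\rho^{\rm Q}=O(M^{-1/3}\ln M)$, and the total duration is at most $M^{65}$
for large $M$. Given $\tau$, take the largest power of two with
$M^{65}\le\tau$, and fill the remaining time with $B=0$, which changes no
$C_i$. It follows that
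\begin{equation}
 \rho^{\rm Q}=O(\tau^{-1/195}\ln\tau)
\end{equation}
for large $\tau$, uniformly in $N$. Since $\varepsilon\le2\rho\le2$,
eq.~(\ref{eq:main}) holds for all $\tau\ge1$ with a suitable $K$.

\section{Conclusion}\label{sec:concl}

We compared thermal and quantum annealing of the random Ising chain over all
schedules of a given duration. The best Glauber schedule leaves a density
of kinks of order $1/\ln\tau$ and a residual energy of order
$1/(\ln\tau)^2$. A global quantum schedule that knows nothing about the
sample reduces both as a power of $\tau$. The advantage found in
ref.~\cite{S08}, a higher power of the logarithm, thus becomes an
exponential saving of time.

The same separation holds for finding the exact ground state in one run. By
eq.~(\ref{eq:main}), the averaged probability of leaving any kink is at
most $KN\tau^{-1/200}$, which is small for $\tau$ polynomial in $N$. On the
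other hand, for a large constant $x$ most samples contain two bonds weaker
than $x/N$ whose neighbors exceed $1/2$. Equation~(\ref{eq:weak}) with
$\beta_0=N/(8x)$ then gives $C_i\le\frac14+3\tau e^{-N/(8x)}$. A thermal
run that succeeds with probability $3/4$ needs $C_i\ge\frac12$, and hence a
time exponential in $N$.

For couplings uniform on $[J_0,1]$ with $J_0>0$, ref.~\cite{S08} found that
cooling gives a power law and so outperforms the quantum ramp. With free
schedules this order is reversed for small $J_0$. For $J_0\le1/8$,
eq.~(\ref{eq:weak}) with $J=2J_0$, $J'=3/4$ and $\beta_0=2\ln\tau$ gives
$1-C_i\ge\tau^{-16J_0}-2/\tau$ on a positive fraction of the bonds. The
exponent in eq.~(\ref{eq:main}) does not depend on $J_0$.

Our schedule establishes the form of the asymptotic law, but it is far too
slow for practical use. We have not determined the optimal exponent of the
density of kinks, which lies between $1/200$ and $1$. Our argument also
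does not decide whether a monotone global schedule can improve on
eq.~(\ref{eq:ramp}).

\end{document}
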